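# A short proof of the $n^{-3/2}$ mixing rate for the neutral heterochaos baker map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takahasi and Tsujii proved that correlations of Hölder observables for the heterochaos baker map with mostly neutral center decay at the optimal rate $n^{-3/2}$. We give a short, elementary proof of their full theorem. Conditionally on a simple random walk $S$, the map only rearranges independent digits. Following a single digit shows that the upper and lower bounds are both governed by the random variable $S_n-2\min_{t\le n}S_t$, whose law is given by the reflection principle. The proof treats all $M\ge2$ at once and gives explicit constants.

## 1. Introduction

Fix an integer $M\ge2$, and let $m$ be Lebesgue measure on $[0,1]^3$. The *heterochaos baker map with mostly neutral center*, $f=f_{\frac1{2M},\frac1{2M}}$, is defined almost everywhere by

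$$
f(x_u,x_c,x_s)=
\begin{cases}
\left(2Mx_u-k,\ \dfrac{x_c+k}{M},\ \dfrac{x_s}{2}\right) & \text{if } x_u\in\left[\frac{k}{2M},\frac{k+1}{2M}\right),\\[3mm]
\left(2x_u-1,\ Mx_c-k,\ \dfrac12+\dfrac{x_s+k}{2M}\right) & \text{if } x_u\ge\frac12,\ x_c\in\left[\frac kM,\frac{k+1}M\right),
\end{cases}
$$

where $k\in\{0,\dots,M-1\}$. It preserves $m$. We write $\mathbb P$ and $\mathbb E$ for probability and expectation under $m$, and put

$$
\operatorname{Cov}(F,G)=\mathbb E[FG]-\mathbb E F\,\mathbb E G,\qquad
\|\varphi\|_{C^\theta}=\sup|\varphi|+\sup_{x\ne y}\frac{|\varphi(x)-\varphi(y)|}{|x-y|^\theta}.
$$

Let $\xi(x)=x_c$ be the central coordinate. It belongs to $C^\theta([0,1]^3)$ for every $\theta\in(0,1]$.

**Theorem 1.** *Let $M\ge2$ and $\theta\in(0,1]$. For all $\varphi,\psi\in C^\theta([0,1]^3)$ and all $n\ge1$,*

$$
|\operatorname{Cov}(\varphi,\psi\circ f^n)|\le 2000\,\theta^{-3}\,\|\varphi\|_{C^\theta}\|\psi\|_{C^\theta}\,n^{-3/2}.
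$$

*The exponent is optimal: for all $n\ge1$,*

$$
\operatorname{Cov}(\xi,\xi\circ f^n)\ge\frac1{24M}\,n^{-3/2}.
$$

Apart from the explicit constants, this is the Main Theorem of Takahasi and Tsujii [TT].

### Previous work

The heterochaos baker maps $f_{a,b}$ were introduced in [STY, TY]. Takahasi [T] proved exponential mixing for the volume-preserving maps whose center is not neutral. The rate $n^{-3/2}$ in the neutral case was conjectured in [STYY] and proved in [TT]. That is the only earlier proof I know of. The more recent papers [AB] and [LT] treat centers that contract or expand on average, and they refer to [TT] for the neutral case.

The proof in [TT] has two stages. First, a reduced Perron–Frobenius operator in the variable $x_c$ is decomposed along Haar wavelets and compared with the gambler's ruin problem. Second, the estimate is lifted to the cube. This uses an anisotropic norm, a splitting of the full operator into four blocks, and expansions of its powers in terms of these blocks. The argument is written for $M=2$, and the modifications for $M>2$ are indicated separately.

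### What is new

We replace both stages by a direct comparison with one random variable. Let $S_0=0,S_1,S_2,\dots$ be a simple symmetric random walk, and put

$$
D_n=-\min_{0\le t\le n}S_t,\qquad R_n=S_n+2D_n=\max_{0\le t\le n}\,(S_n-2S_t).
$$

Thus $R_n$ is the fall of the walk to its minimum plus its subsequent rise. In particular $|S_n|\le R_n\le n$.

**Theorem 2.** *In the setting of Theorem 1,*

$$
|\operatorname{Cov}(\varphi,\psi\circ f^n)|\le12\,\|\varphi\|_{C^\theta}\|\psi\|_{C^\theta}\;\mathbb E\big[2^{-\theta R_n/2}\big],\tag{1}
$$

$$
\operatorname{Cov}(\xi,\xi\circ f^n)=\tfrac1{12}\,\mathbb E\big[M^{-R_n}\big].\tag{2}
$$

The key step is the deterministic Lemma 3, which handles the three coordinates together. The proof of Theorem 1 occupies Sections 2–4. It uses no transfer operator, wavelet expansion, auxiliary norm or tower, and no result from the papers above. Section 5 shows that the same argument covers observables that are not Hölder, and recovers the exponential mixing theorem of [T].

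Several ingredients are borrowed. That the exponent $3/2$ comes from a random walk and the reflection principle is the insight of [TT]. Our coding is a form of the link with the Dyck shift [K] found in [TY]. The description of a measure by fair signs and independent uniform digits appears, for the Dyck shift, in [Me, §4.2]. Conditioning on the driving walk is standard for $T,T^{-1}$ transformations; see for example [DDKN]. The process $R_n$ is Pitman's transform of the walk [P]. Its law is classical, and we rederive it in Section 4.

## 2. The map rearranges digits

### Coding

We call $0,\dots,M-1$ *digits*, and we use one more letter $*$, the *blank*. For each coordinate we attach affine contractions of $[0,1]$ to letters as follows.

| coordinate | digit $k$ | blank $*$ |
|---|---|---|
| $x_u$ | $y\mapsto\frac{y+k}{2M}$ | $y\mapsto\frac{1+y}2$ |
| $x_c$ | $y\mapsto\frac{y+k}{M}$ | not used |
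| $x_s$ | $y\mapsto\frac12+\frac{y+k}{2M}$ | $y\mapsto\frac y2$ |

In each row the images tile $[0,1]$. So each coordinate has an expansion as an infinite string of letters, in which prefixing a letter corresponds to applying its contraction. We write

$$
x=(u,c,s),\qquad u=u_1u_2\cdots,\quad c=c_1c_2\cdots,\quad s=s_1s_2\cdots .
$$

Here $c$ is the base-$M$ expansion of $x_c$. We discard the null set where one of the strings is eventually constant, so that expansions are unique.

Under $m$ all the letters are independent, and the probability of a letter is the slope of its contraction. The definition of $f$ becomes

$$
\text{push: }(ku,\,c,\,s)\mapsto(u,\,kc,\,{*}s),\qquad
\text{pop: }({*}u,\,kc,\,s)\mapsto(u,\,c,\,ks).\tag{3}
$$

Thus $c$ is a stack, which receives digits from $u$ and releases them into $s$.

Record the positions of the blanks in a sequence of signs $\varepsilon=(\varepsilon_t)_{t\in\mathbb Z}\in\{\pm1\}^{\mathbb Z}$: for $i\ge1$,

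$$
\varepsilon_i=+1\iff u_i\text{ is a digit},\qquad
\varepsilon_{1-i}=+1\iff s_i\text{ is blank}.
$$

Let $\sigma$ be the shift, $(\sigma\varepsilon)_t=\varepsilon_{t+1}$. We use two facts, which follow at once from the independence of the letters and from (3).

**(F1)** The signs are independent and fair. Given $\varepsilon$, the digits in the three strings are independent and uniform. We call this conditional law $m_\varepsilon$.

**(F2)** The sign sequence of $f(x)$ is $\sigma\varepsilon$. So the $t$-th step of the orbit is a push if $\varepsilon_t=+1$ and a pop if $\varepsilon_t=-1$. No digit is created, erased or changed: the digits move to new places by a bijection that depends only on $\varepsilon$. Hence $f^n$ carries $m_\varepsilon$ to $m_{\sigma^n\varepsilon}$.

From now on, the random walk is $S_t=\varepsilon_1+\dots+\varepsilon_t$.

### Following one digit

We say that the places $u_d$, $c_d$, $s_d$ have *depth* $d$. We follow a digit from place to place as a token, regardless of its value.

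A digit that stays in the stack from time $0$ to time $n$ must start deeper than the fall of the walk and end deeper than its rise. The next lemma says that passing through $u$ or $s$ offers no shortcut.

**Lemma 3.** *If a digit has depth $i$ in $x$ and depth $j$ in $f^n(x)$, then $i+j>R_n$.*

*Proof.* Label each place by a pair of integers:

$$
(A,B)=(d,\,1-d)\ \text{ at }u_d,\qquad (d,\,d)\ \text{ at }c_d,\qquad (1-d,\,d)\ \text{ at }s_d .
$$

At every place, $A$ and $B$ are at most the depth, and $A+B\ge1$. By (3), the possible moves of a digit in one step are these.

| move | sign of the step | change in $A$ | change in $B$ |
|---|---|---|---|
| $u_{d+1}\to u_d$ or $s_d\to s_{d+1}$ | either | $-1$ | $+1$ |
| $u_1\to c_1$ | $+1$ | $0$ | $+1$ |
| $c_d\to c_{d+1}$ | $+1$ | $+1$ | $+1$ |
| $c_{d+1}\to c_d$ | $-1$ | $-1$ | $-1$ |
| $c_1\to s_1$ | $-1$ | $-1$ | $0$ |

Let $(A_t,B_t)$ be the label of our digit's place at time $t$. In every row,

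$$
A_t-A_{t-1}\le\varepsilon_t\le B_t-B_{t-1}.
$$

Summing gives $A_t-A_0\le S_t$ and $S_n-S_t\le B_n-B_t$ for $0\le t\le n$. Therefore

$$
S_n-2S_t\le A_0+B_n-(A_t+B_t)\le i+j-1 .
$$

Take the maximum over $t$. ∎

## 3. Proof of Theorem 2

Both parts use the law of total covariance:

$$
\operatorname{Cov}(F,G)=\mathbb E\big[\operatorname{Cov}(F,G\mid\varepsilon)\big]+\operatorname{Cov}\big(\mathbb E[F\mid\varepsilon],\,\mathbb E[G\mid\varepsilon]\big).\tag{4}
$$

### The inequality (1)

Suppose that random variables $F,G,F',G'$ are bounded by $1$ in absolute value, that $|F-F'|\le\delta$ and $|G-G'|\le\delta$, and that $F'$ and $G'$ are independent. Then

$$
|\operatorname{Cov}(F,G)|\le4\delta.\tag{5}
$$

Indeed, replacing $(F,G)$ by $(F',G')$ changes each of $\mathbb E[FG]$ and $\mathbb EF\,\mathbb EG$ by at most $2\delta$.

We may assume $\|\varphi\|_{C^\theta}=\|\psi\|_{C^\theta}=1$. For $r\ge0$, prescribing all letters of depth at most $r$ defines a box with sides at most $2^{-r}$. Let $\varphi_r$ and $\psi_r$ be constant on each such box, equal to the values of $\varphi$ and $\psi$ at its center. These functions are bounded by $1$ and depend only on the letters of depth at most $r$. Since $\sqrt3/2<1$,

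$$
|\varphi-\varphi_r|\le2^{-\theta r},\qquad|\psi-\psi_r|\le2^{-\theta r}.
$$

We estimate the two terms of (4) for $F=\varphi$ and $G=\psi\circ f^n$.

*First term.* Fix $\varepsilon$ and take $r=\lfloor R_n/2\rfloor$. By Lemma 3, no digit has depth at most $r$ both in $x$ and in $f^n(x)$. So $\varphi_r$ and $\psi_r\circ f^n$ depend on disjoint sets of digits of $x$, and by (F2) these sets are determined by $\varepsilon$. By (F1), the two functions are independent under $m_\varepsilon$. Now (5) gives

$$
|\operatorname{Cov}(\varphi,\psi\circ f^n\mid\varepsilon)|\le4\cdot2^{-\theta\lfloor R_n/2\rfloor}.
$$

*Second term.* Take $r=\lfloor n/2\rfloor$. The function $\mathbb E[\varphi_r\mid\varepsilon]=\int\varphi_r\,dm_\varepsilon$ depends only on $\varepsilon_{1-r},\dots,\varepsilon_r$. By (F2), the function $\mathbb E[\psi_r\circ f^n\mid\varepsilon]=\int\psi_r\,dm_{\sigma^n\varepsilon}$ depends only on $\varepsilon_{n+1-r},\dots,\varepsilon_{n+r}$. These two blocks of signs are disjoint, so the two functions are independent. They are within $2^{-\theta r}$ of $\mathbb E[F\mid\varepsilon]$ and $\mathbb E[G\mid\varepsilon]$ respectively. By (5), the second term has absolute value at most $4\cdot2^{-\theta\lfloor n/2\rfloor}$.

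Since $R_n\le n$, the two estimates give

$$
|\operatorname{Cov}(\varphi,\psi\circ f^n)|\le8\,\mathbb E\big[2^{-\theta\lfloor R_n/2\rfloor}\big].\tag{6}
$$

This implies (1), because $\lfloor R_n/2\rfloor\ge(R_n-1)/2$ and $8\sqrt2<12$.

### The identity (2)

We have $\xi=\sum_{i\ge1}c_iM^{-i}$. Given $\varepsilon$, both $\xi$ and $\xi\circ f^n$ have mean $\frac12$. So the second term of (4) vanishes.

The digit that starts at $c_i$ has depth $i+S_t$ in the stack at time $t$, until this number reaches $0$. It then leaves the stack for good. So the digits that lie in the stack at both times $0$ and $n$ are those with $i>D_n$, and they end at depth $i+S_n$. Given $\varepsilon$, the digits are independent with variance $(M^2-1)/12$. Hence

$$
\operatorname{Cov}(\xi,\xi\circ f^n\mid\varepsilon)
=\frac{M^2-1}{12}\sum_{i>D_n}M^{-i}M^{-(i+S_n)}
=\frac1{12}M^{-2D_n-S_n}=\frac1{12}M^{-R_n}.
$$

Taking expectations gives (2). ∎

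## 4. The law of $R_n$ and the proof of Theorem 1

Write $p_n(r)=\mathbb P(S_n=r)$.

**Lemma 4.** *For integers $n\ge1$ and $r\ge0$,*

$$
\mathbb P(R_n=r)=\frac{2(r+1)^2}{n+r+2}\,p_n(r).\tag{7}
$$

*Consequently, for $0<z<1$,*

$$
\frac z2\,n^{-3/2}\le\mathbb E\big[z^{R_n}\big]\le\frac4{(1-z)^3}\,n^{-3/2}.\tag{8}
$$

*Proof.* Let $d\ge0$ and $y\ge-d$ be integers. Reflecting the walk after its first visit to $-d$ gives

$$
\mathbb P(D_n\ge d,\ S_n=y)=\mathbb P(S_n=-2d-y)=p_n(y+2d).
$$

The event $\{R_n=r\}$ is the disjoint union of the $r+1$ events $\{D_n=d,\ S_n=r-2d\}$ with $0\le d\le r$. By the formula above, applied at $d$ and $d+1$, each of them has probability $p_n(r)-p_n(r+2)$. The ratio of consecutive binomial coefficients gives $p_n(r+2)=\frac{n-r}{n+r+2}\,p_n(r)$. This proves (7).

Let $r_0\in\{0,1\}$ have the parity of $n$. We use the standard central binomial bounds

$$
\frac1{2\sqrt n}\le p_n(r_0)=\max_rp_n(r)\le\frac1{\sqrt n}.
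$$

(To check them, note that $p_n(r_0)=w_k:=4^{-k}\binom{2k}k$ with $k=\lceil n/2\rceil$. Since $w_{k+1}/w_k=\frac{2k+1}{2k+2}$, the sequence $kw_k^2$ increases from $\frac14$, and $(2k+1)w_k^2$ decreases from $\frac34$.)

By (7), we get $\mathbb P(R_n=r)\le2(r+1)^2n^{-3/2}$ for every $r$. The upper bound in (8) follows, because $\sum_{r\ge0}(r+1)^2z^r=(1+z)(1-z)^{-3}$.

For $r=r_0$, the fraction in (7) is at least $1/n$. So $\mathbb P(R_n=r_0)\ge\frac12n^{-3/2}$, which gives the lower bound. ∎

*Proof of Theorem 1.* The lower bound follows from (2) and (8) with $z=1/M$.

For the upper bound, use (1) and (8) with $z=2^{-\theta/2}$. By concavity in $\theta$, we have $1-z\ge\theta(1-2^{-1/2})$. Hence $(1-z)^{-3}\le(2+\sqrt2)^3\theta^{-3}<40\,\theta^{-3}$. Finally, $12\cdot4\cdot40<2000$. ∎

## 5. Further consequences

These remarks are not needed for Theorem 1.

**Exact asymptotics for $\xi$.** For fixed $r$, Stirling's formula gives $\sqrt n\,p_n(r)\to\sqrt{2/\pi}$ as $n\to\infty$ with $n\equiv r\pmod2$. By (2), (7) and dominated convergence,

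$$
n^{3/2}\operatorname{Cov}(\xi,\xi\circ f^n)=\frac1{3\sqrt{2\pi}}\sum_{\substack{r\ge0\\ r\equiv n\ (\mathrm{mod}\ 2)}}\frac{(r+1)^2}{M^r}+o(1).
$$

**Observables that are not Hölder.** Let $|\varphi|,|\psi|\le1$, and let $\omega$ be a common nondecreasing modulus of continuity for $\varphi$ and $\psi$. The proof of (6) applies with $\omega(2^{-r})$ in place of $2^{-\theta r}$. It gives

$$
|\operatorname{Cov}(\varphi,\psi\circ f^n)|\le8\,\mathbb E\big[\omega(2^{-\lfloor R_n/2\rfloor})\big]\le16\,n^{-3/2}\sum_{r\ge0}(r+1)^2\,\omega(2^{-\lfloor r/2\rfloor}).
$$

So the rate $n^{-3/2}$ holds whenever $\sum_rr^2\omega(2^{-r})<\infty$. For example, it holds if $\omega(t)=O(|\log t|^{-\gamma})$ as $t\to0$ for some $\gamma>3$.

**The other volume-preserving maps.** Let $0<a<1/M$, and put $p=Ma$ and $q=1-p$. The map $f_{a,\frac1M-a}$ is given by the same rule (3), with the contractions for $x_u$ and $x_s$ replaced by these.

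| coordinate | digit $k$ | blank $*$ |
|---|---|---|
| $x_u$ | $y\mapsto p\,\frac{y+k}M$ | $y\mapsto p+qy$ |
| $x_s$ | $y\mapsto p+q\,\frac{y+k}M$ | $y\mapsto py$ |

The signs are now independent with $\mathbb P(\varepsilon_t=+1)=p$. The boxes of Section 3 have sides at most $\rho^r$, where $\rho=\max(p,q)\in[\frac12,1)$. Nothing else in Sections 2 and 3 changes. So (1) holds for the biased walk, with $\mathbb E[z^{R_n}]$, $z=\rho^{\theta/2}$, in place of $\mathbb E[2^{-\theta R_n/2}]$.

Suppose $a\ne\frac1{2M}$, so that $\mu=|p-q|>0$. Hoeffding's inequality gives $\mathbb P(|S_n|\le\mu n/2)\le e^{-\mu^2n/8}$. Since $R_n\ge|S_n|$,

$$
\mathbb E\big[z^{R_n}\big]\le z^{\mu n/2}+e^{-\mu^2n/8}.
$$

Hence correlations of Hölder observables decay exponentially. This recovers [T, Theorem B], in the form quoted in [TT, Theorem 1.1].
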